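\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\title[Chv\'atal's condition without a linear error term]
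{Chv\'atal's condition for tight Hamiltonian cycles without a linear error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang showed that an $n$-vertex $k$-uniform hypergraph has a tight Hamiltonian cycle if its link graphs satisfy Chv\'atal's degree condition with an error term $\alpha n$, and conjectured that the error term can be lowered to $k-1$. We disprove this conjecture for every $k\ge3$, and we prove that it holds approximately at every position of the degree sequence: an error of $\eps i+C$ at the $i$th position suffices, where $C$ does not depend on $n$. In particular, we obtain theorems of Chv\'atal and P\'osa type for hypergraphs of bounded minimum codegree.
\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem \cite{Dirac} finds a Hamiltonian cycle in every graph on $n\ge3$ vertices with minimum degree at least $n/2$. P\'osa \cite{Posa} showed that some vertices may have much smaller degree: for $i<n/2$, the $i$th smallest degree only has to exceed $i$. The final result in this direction is due to Chv\'atal.

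\begin{theorem}[Chv\'atal \cite{Chvatal}]
A graph with $n\ge3$ vertices and degrees $d_1\le\dots\le d_n$ is Hamiltonian provided that $d_i\ge i+1$ or $d_{n-i}\ge n-i$ for each $1\le i<n/2$.
\end{theorem}

The theorems of P\'osa and Chv\'atal allow degrees of every order of magnitude, from $2$ up to $n/2$. We prove hypergraph versions which keep this feature.

Let $G$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $[n]$. A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive ones form an edge. A \emph{tight cycle} is a cyclic sequence of this kind, and $G$ is \emph{Hamiltonian} if some tight cycle passes through all its vertices. The \emph{codegree} $d(S)$ of a $(k-1)$-set $S$ is the number of edges containing it.

Katona and Kierstead \cite{KK} asked which minimum codegree makes $G$ Hamiltonian. R\"odl, Ruci\'nski and Szemer\'edi showed that the answer is $(1/2+o(1))n$ \cite{RRS}, and found its exact value for $k=3$ and large $n$ \cite{RRS3}. An exact result for all $k$ has been announced by Letzter, Lang, Ranganathan and Sanhueza-Matamala; see \cite{Zhang}. Sch\"ulke \cite{Schuelke} proved an asymptotic analogue of P\'osa's theorem for $k=3$, and Zhang \cite{Zhang} recently proved an asymptotic analogue of Chv\'atal's theorem for all $k$.

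To describe Zhang's condition, put $m=n-k+2$. The \emph{link} $L(A)$ of a $(k-2)$-set $A$ is the graph on the other $m$ vertices whose edges are the pairs that complete $A$ to an edge of $G$. Denote its degrees by $c_1(A)\le\dots\le c_m(A)$, and let
\[
q(A)=\min\{\min A,\ m/2\}.
\]
We say that $G$ satisfies \emph{Chv\'atal's condition with slack $\sigma(i)$} if, for all $A$ and all integers $1\le i<q(A)$,
\begin{gather}
c_i(A)\ge i+\sigma(i),\qquad\text{or}\tag{$C_1$}\label{c1}\\
\text{at least $i+\sigma(i)$ vertices of $L(A)$ have degree at least $m-i$.}\tag{$C_2$}\label{c2}
\end{gather}
Zhang proved that slack $\alpha n$ forces Hamiltonicity when $\alpha>0$ is fixed and $n$ is large. This slack swamps the term $i$ whenever $i=o(n)$, and it requires every codegree to be linear in $n$. Zhang also observed that slack $k-2$ is not enough, and conjectured that slack $k-1$ suffices for large $n$ \cite[Conjecture~4.4]{Zhang}.

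Our main result is that the slack can be made independent of $n$ and small in comparison with $i$.

\begin{theorem}[Main]\label{thm:main}
For all $k\ge3$ and $\eps>0$ there is $C$ such that every $k$-graph on $[n]$, with $n>k$, that satisfies Chv\'atal's condition with slack $\eps i+C$ is Hamiltonian.
\end{theorem}

Taking $\eps=\alpha$ recovers Zhang's theorem. The construction in \cite{KK}, which has minimum codegree $n/2-O(1)$, shows that $\eps$ cannot be negative. We also obtain the following strengthening of the P\'osa-type results of \cite{Schuelke,Zhang}.

\begin{corollary}[P\'osa-type]\label{cor:posa}
For all $k\ge3$ and $\eps>0$ there is $C$ such that a $k$-graph on $[n]$, with $n>k$, is Hamiltonian whenever all its $(k-1)$-sets $S$ satisfy
\[
d(S)\ge(1+\eps)\min\{\min S,\ n/2\}+C.
\]
\end{corollary}

\begin{proof}
If $i<q(A)$, then every vertex $x\ge i$ of $L(A)$ has degree at least $(1+\eps)i+C$. So \eqref{c1} holds.
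\end{proof}

Our second result shows that the exact conjecture is false in every uniformity, even if \eqref{c2} is never used. Note that $2k-4\ge k-1$ for $k\ge3$.

\begin{theorem}[Counterexample]\label{thm:counter}
For every $k\ge3$ and infinitely many $n$, there is a non-Hamiltonian $k$-graph on $[n]$ with $c_i(A)\ge i+2k-4$ for all $A$ and all $1\le i<q(A)$.
\end{theorem}

We do not decide whether some larger constant slack suffices.

Tight Hamiltonian cycles have also been studied under conditions on the degrees of smaller sets; see \cite{RRRSS,LSV,LWZZ}, and the general framework of Lang and Sanhueza-Matamala \cite{LSM}. In all these results, as in \cite{RRS,Schuelke,Zhang}, every vertex lies in $\Omega(n^{k-1})$ edges. Theorem~\ref{thm:main} allows the $i$th vertex to lie in only $O(in^{k-2})$ edges, for all $i$ at once.

\subsection*{Proof strategy}
Zhang's proof passes to random subgraphs of bounded order, which do not inherit our hypothesis. We instead cover the vertices in increasing order, one dyadic scale at a time. There are three ingredients.

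The first is an isoperimetric inequality for families of $(k-1)$-sets, with a constant that does not depend on the size of the family. It lets us move the end of a path up by one scale in a bounded number of steps. The second is a greedy rule which covers almost all vertices of a scale while preserving the degree condition above it. The third is a reservoir for the remaining vertices. The unused part of the reservoir is taken up by local absorbers, which are allowed to exchange vertices with higher scales. When the linear scale is reached, we finish by the absorbing method of \cite{RRS}.

Several ideas come from earlier work. The passage from degree sequences to expansion goes back to K\"uhn, Osthus and Treglown \cite{KOT}. Expansion was used to find tight paths in sparse hypergraphs by Sudakov and Tomon \cite{ST} and by Letzter \cite{Letzter}, and climbing through the vertex labels appears in \cite{Schuelke}. Our vertex switching is in the spirit of Lo and Markstr\"om \cite{LM}. Inequality \eqref{eq:spaceA} below is a robust form of an inequality in \cite[Lemma~3.3]{Zhang}. The use of Steiner systems in Theorem~\ref{thm:counter} follows Tuza \cite{Tuza}.

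\subsection*{Organisation}
Section~\ref{sec:prelim} collects notation and properties of the links. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:final} compares it with Zhang's theorem, proves Theorem~\ref{thm:counter} and states the problem that remains.

\section{Preliminaries and link expansion}\label{sec:prelim}

We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$, $k$ and $\eps$. Paths in hypergraphs are tight and have at least $k-1$ vertices. A \emph{system} is a set of vertex-disjoint paths.

A \emph{face} is a set of $k-1$ vertices, and a \emph{state} is an ordering of a face. Terms defined for faces also apply to their orderings. The two \emph{ends} of a path are its last $k-1$ vertices and the reverse of its first $k-1$ vertices. An \emph{extension} of a state $s$ is a sequence $E$ of further vertices such that $sE$ is a path. For a vertex $v$, let $\Gamma(v)$ be the family of faces that form an edge with $v$.

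The \emph{$d$-core} of a family of $r$-subsets of $[n]$ is obtained by repeatedly deleting all members through an $(r-1)$-set that lies in fewer than $d$ remaining members. At most $dn^{r-1}$ members are deleted.

A \emph{slot} in a family $\cG$ of faces is a sequence of $2k-2$ distinct vertices in which any $k-1$ consecutive ones form a member of $\cG$. If $\cG\subseteq\Gamma(v)$, then inserting $v$ in the middle of a slot gives a path with both ends in $\cG$.

\begin{lemma}[Paths]\label{lem:paths}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every family of more than $2kn^{k-2}$ faces contains a slot.
\item Let $\cE$ be a set of ordered edges such that deleting any one coordinate leaves at most $P$ distinct tuples. If $d\ge k$ and $|\cE|>kdP$, then there is a path $v_1\dots v_d$ in which any $k$ consecutive vertices form a member of $\cE$ when each $v_i$ is put in coordinate $i$ modulo $k$.
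\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose the vertices greedily in the $2k$-core. For (b), repeatedly delete all members that extend a shortened tuple having fewer than $d$ extensions. Some members survive, and we choose the path greedily among them.
\end{proof}

From now until the end of Section~\ref{sec:proof}, we assume that $\eps\le1/10$, that $C$ is large, and that $G$ satisfies the hypothesis of Theorem~\ref{thm:main}. Applying it with $A=S-\min S$ and $i=1$ shows that every face $S$ has $d(S)\ge C$. In particular, $n\ge C$ is large. Put
\[
U=\{v\in[n]:v\ge m/2\},\qquad \cU=\binom U{k-2},\qquad N=|\cU|,\qquad \nu=\frac{\eps^2}{64},\qquad \eps_1=\frac{\eps}{100}.
\]
Thus $|U|\ge n/2$ and $N=\Theta(n^{k-2})$. In a graph, $e(I,J)$ counts the ordered adjacent pairs in $I\times J$.

\begin{lemma}[Links]\label{lem:links}
Let $\eta\ll\eps$. In \textup{(a)} and \textup{(b)}, let $I$ and $J$ be sets of vertices of $L(A)$.
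\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|I|\le(1+\eps/10)q(A)$ and $|J|\le(1+\eps/2)|I|$, then at least $\nu|I|$ vertices of $I$ have at least $\nu|I|$ neighbours outside $J$.
\item If $A\in\cU$, $s=\min\{|I|,|J|\}$ and $|I|+|J|\ge m-\eps s/2$, then $e(I,J)\ge\nu^2s^2/4$.
\item For $d\ge1$, at most $4dn^{k-2}/\nu$ faces have codegree less than $d$.
\item Let $x$ be a vertex, and let $\tau$ be a positive integer with $\tau\le\max\{x,C/2\}$ and $\tau\le\eta n$. Then all but at most $\eps_1N$ sets $A\in\cU$ satisfy $x\notin A$ and $d(A+x)\ge(1+0.9\eps)\tau$. In particular, $|\Gamma(x)|\ge\tau N/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $|I|\le1$ follows from the minimum codegree. Otherwise let $i=\floor{(1-\eps/8)|I|}$. Then $1\le i<q(A)$ and $(1+\eps)i+C\ge(1+3\eps/4)|I|$. Under \eqref{c1}, at least $\eps|I|/8$ vertices of $I$ have at least $\eps|I|/4$ neighbours outside $J$. Under \eqref{c2}, there is a set $Z$ of at least $\eps|I|/4$ vertices outside $J$, each with at least $\eps|I|/8$ neighbours in $I$. Then at least $\eps|I|/16$ vertices of $I$ have at least $\eps|Z|/16$ neighbours in $Z$.

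(b) Assume that $s=|I|$. Shrink $I$ to size $\ceil{m/2}$ if it is larger, and apply (a) to $I$ and the complement of $J$.

(c) Let $j=\ceil{d/\nu}$. We may assume that $j\le m/2$, as otherwise the bound is trivial. At most $jn^{k-2}$ faces meet $[j]$. If $\min A>j$, then (a) with $J=\emptyset$ shows that fewer than $j$ vertices of $L(A)$ have degree less than $d$.

(d) If $\tau\le C/2$, use the minimum codegree. Otherwise fix a $(k-3)$-set $B\subseteq U-x$, and apply the hypothesis to $B+x$ with $i=\tau-1$. Under \eqref{c1}, fewer than $\tau$ vertices of $L(B+x)$ have degree less than $(1+\eps)\tau$. Under \eqref{c2}, there is a set $Z$ of at least $(1+\eps)\tau$ vertices with at most $\tau$ non-neighbours each. So at most $20\tau/\eps$ vertices miss more than $\eps|Z|/20$ vertices of $Z$. In both cases, all but at most $20\eta n/\eps$ vertices have degree at least $(1+0.9\eps)\tau$. Now average over $B$.
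\end{proof}

Call a face \emph{$\mu$-central} if it lies in an edge of the $\mu n$-core of $G$. At most $k\sqrt\mu\,n^{k-1}$ faces of codegree at least $\sqrt\mu\,n$ fail to be $\mu$-central. Hence, by Lemma~\ref{lem:links}(c), for $1/n\ll\mu\ll\eps$,
\begin{equation}\label{eq:central}
\text{all but at most $\mu^{1/3}n^{k-1}$ faces are $\mu$-central.}
\end{equation}

We use two standard results. The first, due to Erd\H{o}s \cite{Erdos}, is that a large $k$-graph of positive density contains a complete $k$-partite $k$-graph with parts of any fixed size. The second is the following consequence of the weak regularity lemma.

\begin{lemma}[Weak regularity \cite{Chung}]\label{lem:reg}
For every $\xi>0$ there is $L_0$ such that the vertex set of any $k$-graph of order $n\ge L_0$ splits into at most $\xi n$ exceptional vertices and at most $L_0$ clusters of equal size. Moreover, there is a $k$-graph $\cR$ on the clusters with the following properties. All but at most $\xi n^k$ edges go across an edge of $\cR$. For every edge of $\cR$, any subsets of its $k$ clusters of relative size at least $\xi$ have at least $n^k/L_0$ edges across them.
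\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{An isoperimetric inequality}
A family $\cB$ of faces \emph{splits} an edge if it contains some, but not all, of the faces of that edge. Let $p_\cB(S)$ be the proportion of split edges among the edges containing $S$.

\begin{lemma}[Isoperimetry]\label{lem:iso}
There is $\phi=\phi(k,\eps)>0$ such that every family $\cB$ of faces with at most $\phi n^{k-1}$ members inside $U$ satisfies
$\sum_{S\in\cB}p_\cB(S)\ge\phi|\cB|$.
\end{lemma}

\begin{proof}
Let $\kappa=\eps/20$, $\Lambda=2^{k+2}/\kappa$ and $\phi\ll1/h\ll1/\Lambda$. Write $\cB(A)=\{x:A+x\in\cB\}$. Call a $(k-2)$-set $A$ \emph{light} if $|\cB(A)|\le(1+2\kappa)q(A)$, and let $\Sigma$ be the sum of $|\cB(A)|$ over the light sets. If $A$ is light, then Lemma~\ref{lem:links}(a) with $I=J=\cB(A)$ gives at least $\nu|\cB(A)|$ faces $S\in\cB$ containing $A$ with $p_\cB(S)\ge\nu/2$. Therefore
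\begin{equation}\label{eq:light}
\sum_{S\in\cB}p_\cB(S)\ge\nu^2\Sigma/(2k).
\end{equation}

Let $\cB_0=\cB$, and let $\cB_{j+1}$ consist of those $S\in\cB_j$ for which every $(k-2)$-set $A\subseteq S$ has $|\cB_j(A)|>(1+\kappa)q(A)$. If $A$ violates this inequality and is not light, then $|\cB_j(A)|\le(2/\kappa)|\cB(A)\setminus\cB_j(A)|$. Thus
\[
|\cB\setminus\cB_{j+1}|\le\Sigma+(1+2k/\kappa)|\cB\setminus\cB_j|,
\]
and so $|\cB\setminus\cB_h|\le(4k/\kappa)^h\Sigma$. By \eqref{eq:light}, it suffices to prove that $|\cB_h|\le|\cB|/2$.

Let $S\in\cB_{j+1}$, $v\in S$ and $A=S-v$. There are at least $\kappa q(A)/2$ vertices $v'>(1+\kappa/2)q(A)$ with $A+v'\in\cB_j$. We call the passage from $S$ to such a face a \emph{replacement} of $v$.

Take $S\in\cB_h$ and a number $y\le\min\{\Lambda^k\min S,\,m/2\}$. Replace the smallest vertex for as long as it is less than $y$. Every $k-1$ such steps multiply the minimum by at least $1+\kappa/2$. So we reach a member of $\cB_k$ that has minimum at least $y$ and contains all vertices of $S$ that are at least $y$. Let $B$ be a set of $k-1-r$ such vertices of $S$. Replacing the other $r$ vertices in turn shows that
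\begin{equation}\label{eq:climb}
\text{at least $(\kappa y/2)^r/r!$ members of $\cB$ contain $B$ and have minimum at least $y$.}
\end{equation}
With $y=m/2$ and $B=\emptyset$, this would contradict the assumption on $\cB$. Hence $\Lambda^k\min S<m/2$ for all $S\in\cB_h$.

For $S=\{s_1<\dots<s_{k-1}\}\in\cB_h$, put $s_k=\infty$. Let $r$ be least with $s_{r+1}\ge\Lambda s_r$, and let $B(S)=\{s_{r+1},\dots,s_{k-1}\}$. Fix a set $B$, and among the faces with $B(S)=B$ choose one with $s_r$ maximal. There are at most $s_r^r/r!$ such faces. By \eqref{eq:climb} with $y=\Lambda s_r$, this is at most $2/(\kappa\Lambda)$ times the number of members of $\cB$ containing $B$. Summing over $B$ gives $|\cB_h|\le2^k|\cB|/(\kappa\Lambda)=|\cB|/4$.
\end{proof}

We fix $\phi$, and we fix $\eta\ll\phi$ for which Lemma~\ref{lem:links} holds.

\subsection{The linear scale}
Given some constants, we say that a configuration exists \emph{robustly} if the following holds for some $\xi>0$ depending only on these constants, $k$ and $\eps$. For large $n$ and every set $\Phi$ of at most $\xi n$ vertices, there is a copy of the configuration of order at most $1/\xi$ that avoids $\Phi$, apart from any prescribed vertices. There are then $\xi^2n$ copies which are disjoint apart from the prescribed vertices.

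\begin{lemma}[Connectivity]\label{lem:connect}
Let $\mu>0$. For any disjoint $\mu$-central states $s,s'$ and any residue modulo $k$, there robustly exists a path that starts with $s$, finishes with $s'$, and has order in that residue class.
\end{lemma}

\begin{proof}
Let $1/n\ll\xi\ll\mu$. The notation $o(1)$ refers to $\xi\to0$. Consider the digraph on the pairs $(w,r)$, where $w$ is a state and $r\in\mathbb Z_k$, with an arc from $(v_1\dots v_{k-1},r)$ to $(v_2\dots v_k,r-1)$ whenever $\{v_1,\dots,v_k\}$ is an edge. Every pair has equal in-degree and out-degree.

Let $\cS_0$ consist of the pairs $(w,0)$ for which $ws'$ is a path. A greedy choice in the core gives $|\cS_0|\ge(\mu n/2)^{k-1}$. Obtain $\cS_{j+1}$ from $\cS_j$ by adding every pair with at least $2\xi n$ out-neighbours in $\cS_j$. For some $j\le1/\xi$, at most $k\xi n^{k-1}$ pairs are added. Then at most $3k\xi n^k$ arcs enter $\cS_j$, and equally many leave it. Let $f$ be the indicator function of $\cS_j$.

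For $r\in\mathbb Z_k$ and an ordering $a$ of a set $A\in\cU$, put $I=\{x:f(xa,r)=1\}$ and $J=\{y:f(ay,r-1)=1\}$. For almost all $a$, we have $e(I,J^c)+e(I^c,J)=o(n^2)$ in $L(A)$. Apply Lemma~\ref{lem:links}(b) to $I,J^c$ if $|I|\ge|J|$, and to $I^c,J$ otherwise. It shows that $I$ and $J$ both have size $o(n)$, or both have size $m-o(n)$. So, for a random sequence $a_1,a_2,\dots$ of distinct vertices of $U$, we have
\[
f(a_1\dots a_{k-1},r)=f(a_2\dots a_k,r-1)
\]
with probability $1-o(1)$. Iterate this $i$ times, for each $k\le i<2k$. It follows that $f$ takes one and the same value on almost all pairs $(w,r)$ with $w$ inside $U$.

Suppose that this value is $0$. Then Lemma~\ref{lem:iso} applies to the family $\cB$ of faces underlying $\cS_j$. Rotating an ordered edge $k$ times gives a directed cycle that visits all its faces. Hence each split edge yields an arc leaving $\cS_j$, and there are $o(n^k)$ split edges. With Lemma~\ref{lem:links}(c) this gives $\sum_{S\in\cB}p_\cB(S)=o(n^{k-1})$, contradicting Lemma~\ref{lem:iso}. So the value is $1$.

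The same argument applies to the reverse of $s$. Given $\Phi$ with $|\Phi|\le\xi n$, choose a state $w$ in $U$, disjoint from $\Phi$, $s$ and $s'$, such that $w$ has value $1$ for $s'$ and its reverse has value $1$ for the reverse of $s$, for all residues. Starting from $w$, descend through the sets $\cS_j,\dots,\cS_0$ in each direction. Every step offers $2\xi n$ choices, so we can avoid $\Phi$ and all repetitions. The initial residues determine the order modulo $k$.
\end{proof}

\begin{lemma}[Absorption]\label{lem:absorb}
For every $\beta>0$ there is $\mu>0$ such that, for each $v\ge\beta n$, the following exists robustly: two systems $P_1,\dots,P_r$ and $P'_1,\dots,P'_r$, where $P_i$ and $P_i'$ have the same $\mu$-central ends, whose vertex sets are $X$ and $X+v$ for some $X\not\ni v$.
\end{lemma}

\begin{proof}
A \emph{switcher} for distinct vertices $a,b$ is a pair of systems with the same ends, as in the statement, whose vertex sets are $X+a$ and $X+b$ with $a,b\notin X$. We first show that, for $\mu\ll\beta'$, switchers exist robustly for all $a,b\ge\beta'n$.

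Let $\mu\ll\xi\ll c'\ll c\ll\beta'$. Call two vertices $x,y$ \emph{similar} if $|\Gamma(x)\cap\Gamma(y)|\ge\xi n^{k-1}$. By Lemma~\ref{lem:links}(c) and (d), we have $\sum_{S\in\Gamma(a)}(d(S)-1)\ge2cn^k$. So $a$ is similar to at least $cn$ other vertices, and the same holds for $b$.

Now split $[n]$ into parts $I_1,I_2$ of size at least $cn/2$, and let $A\in\cU$. Let $J_i$ be the set of vertices of $L(A)$ with fewer than $c'n$ neighbours in $I_i$. Then $|J_i|\le m-|I_i\setminus A|-\eps cn/8$. This is clear if $|J_i|<cn/4$, and follows from Lemma~\ref{lem:links}(b) otherwise. Thus at least $\eps cn/4$ vertices of $L(A)$ have $c'n$ neighbours in both parts. Summing over $A$, we find at least $\xi n^2$ similar pairs in $I_1\times I_2$.

Delete at most $\xi n/2$ vertices other than $a,b$ from the similarity graph. The balls around $a$ still grow by $\xi n/2$ in each step until they have more than $(1-c/2)n$ vertices. So there is a path $a=w_0,\dots,w_\ell=b$ of bounded length in what remains. By \eqref{eq:central} and Lemma~\ref{lem:paths}(a), we can choose disjoint slots of $\mu$-central faces in the families $\Gamma(w_{i-1})\cap\Gamma(w_i)$, avoiding this path and the deleted vertices. Filling them with $w_0,\dots,w_{\ell-1}$ or with $w_1,\dots,w_\ell$ gives the switcher.

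Next, fix a small $\mu_1=\mu_1(k,\eps)$. Lemma~\ref{lem:connect} gives two paths with the same $\mu_1$-central ends whose orders differ by $1$ modulo $k$. A large complete $k$-partite subgraph of the $\mu_1n$-core contains two paths with the same ends whose orders differ by any given multiple of $k$. Hence there robustly exist two systems with the same ends, on sets $X^-$ and $X^+$ with $|X^+|=|X^-|+1$. We can take them to avoid $v$ and all vertices below $\beta'n$, for some $\beta'\ll\beta$.

Match $(X^-\setminus X^+)+v$ with $X^+\setminus X^-$, and add a switcher on new vertices for each matched pair. The system on $X^-$, together with the switchers covering $X^+\setminus X^-$, is the first system we want. The system on $X^+$, together with the switchers in their other position, is the second.
\end{proof}

A \emph{$(\beta,\mu)$-piece} is either a single vertex $v\ge\beta n$ or a path with $\mu$-central ends.

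\begin{lemma}[Closing]\label{lem:close}
Let $1/n\ll\zeta'\ll\zeta\ll\xi\ll\mu\ll\beta$. For every set $\Phi$ of at most $\xi n$ vertices, there is a set $V^*$ of at most $\zeta n$ vertices outside $\Phi$ with the following property. Together with any at most $\zeta'n$ disjoint $(\beta,\mu)$-pieces outside $V^*$, it forms the vertex set of a tight cycle.
\end{lemma}

\begin{proof}
Choose $\xi\ll\xi_1\ll\mu$ and $\zeta'\ll\gamma\ll\zeta$. Any two disjoint $\mu$-central states are joined by $\xi_1n$ paths of order at most $1/\xi_1$ with disjoint interiors. By Lemma~\ref{lem:links}(d) and \eqref{eq:central}, for each $v\ge\beta n$ there are $\xi_1n$ disjoint slots of $\mu$-central faces in $\Gamma(v)$. We may take all these interiors and slots inside $V'=\{x\notin\Phi:x\ge\xi_1n\}$. Keep each vertex of $V'$ with probability $\gamma$. By Chernoff's inequality, we obtain a set $R^*$ of at most $2\gamma n$ vertices that contains at least $\sqrt{\zeta'}n$ members of each of these collections.

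Apply Lemma~\ref{lem:absorb} to every $v\in R^*$, choosing the sets $X$ disjoint from each other and from $\Phi\cup R^*$. By Lemma~\ref{lem:connect}, we can join all the first systems into one path $P^*$ that avoids $\Phi\cup R^*$ and has $\mu$-central ends. Let $V^*=R^*\cup V(P^*)$.

Given the pieces, insert each single vertex into a slot in $R^*$. Join the resulting paths, the other pieces and $P^*$ into a cycle through $R^*$. Finally, for every $v\in R^*$ not yet on the cycle, replace its first system by its second.
\end{proof}

A \emph{fan} at a vertex $x$ is a family of pairs $(A,y)$ such that $A\in\cU$ and $A+x+y$ is an edge. Its \emph{width} is the largest number of pairs with the same $A$.

\begin{lemma}[Space]\label{lem:space}
Let $1/n\ll\zeta'\ll\mu\ll\beta\ll\eps$ and $T'=\ceil{\sqrt\beta\,n}$. Let $W\subseteq[n]$ satisfy $\min W\ge\beta n$ and $|W|\ge n-\beta^{2/3}n$. Suppose that for each $x\in W$, writing $\tau=\min\{x,T'\}$, there is a fan at $x$ of width at most $2\tau$ that has at least
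\[
\bigl(\min\{|W\cap[x]|,T'\}+\eps\tau/5\bigr)N
\]
pairs $(A,y)$ with $y\in W$. Then $W$ splits into at most $\zeta'n/2$ $(\beta,\mu)$-pieces.
\end{lemma}

\begin{proof}
Let $\xi_1\ll\xi_2\ll\zeta'$. Let $G'$ consist of the edges of $G[W]$ that have a $\mu$-central face. It misses at most $\mu n^k$ edges of $G[W]$. Apply Lemma~\ref{lem:reg} to $G'$ with $\xi_1$.

Take a minimum fractional vertex cover of $\cR$. Give each vertex of $W$ the weight of its cluster minus $1/k$, and give the exceptional vertices weight $0$. All weights lie in $[-1,1]$, and at most $\xi_1n^k$ edges of $G'$ have negative total weight. Let $w_j$ be the $j$th smallest weight and $w'_j$ the $j$th largest. Put $h=\ceil{\eps n/(200k)}$. We claim that
\begin{align}
(k-1)w_j+w'_j&\ge0&&\text{for }T'\le j\le|W|/2,\label{eq:spaceA}\\
w_j+w'_j+(k-2)w'_h&\ge0&&\text{for }\xi_2n\le j<T'.\label{eq:spaceB}
\end{align}
Let $I$ consist of the $j$ lightest vertices. Let $J$ consist of the $j$ heaviest vertices together with $[n]\setminus W$.

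For \eqref{eq:spaceA}, choose $A$ among the $\ceil{\eps j/30}$ largest labels in $I$. Then Lemma~\ref{lem:links}(a) applies to $I\setminus A$ and $J$. As $A$ varies, we obtain $\Omega_{k,\eps}(j^k)>(\mu+\xi_1)n^k$ edges consisting of $k-1$ vertices of $I$ and a vertex outside $J$. One of them has non-negative weight.

For \eqref{eq:spaceB}, let $x$ be one of the $\ceil{\eps j/100}$ largest labels in $I$. Then $|W\cap[x]|\ge(1-\eps/100)j$ and $\tau\ge j/2$. So the fan at $x$ has at least $0.18\eps\tau N$ pairs with $y\notin J$. In at most $\eps\tau N/20$ pairs, $A$ meets $[n]\setminus W$ or one of the $h$ heaviest vertices. In at most $k\mu^{1/3}n^{k-1}$ pairs, $A+y$ is not $\mu$-central. At least $\eps\beta nN/10$ pairs remain. As $x$ varies, they give more than $\xi_1n^k$ edges of $G'$, and \eqref{eq:spaceB} follows.

In the range of \eqref{eq:spaceA}, we have $w'_j\ge0$ and $w_j+w'_j\ge w'_j/2$, because $w_j\le w_j'$ and $k\ge3$. So the total weight is at least
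\[
-2\xi_2n-1-kT'w'_h+(h-T')w'_h/2\ge-3\xi_2n.
\]
By duality, $\cR$ has a fractional matching $\omega$ whose size is at least $1-O(\xi_2)$ times that of a perfect one.

Let $b$ be the cluster size. For each $e\in\cR$, we greedily remove $\floor{(1-\xi_1)\omega(e)b/\ceil{\sqrt n}}$ paths with $\ceil{\sqrt n}$ vertices in each cluster of $e$. At least $\xi_1b$ vertices of every cluster remain throughout, so $\Omega(n^k)$ edges across $e$ are available. At least a $1/k$ fraction of them have a $\mu$-central face missing the same cluster. Put that cluster in the last coordinate and apply Lemma~\ref{lem:paths}(b). Deleting the last vertex of the path obtained leaves a piece. This gives $O(\sqrt n)$ pieces, and the $O(\xi_2n)$ uncovered vertices are pieces too.
\end{proof}

\subsection{The small scales}
We now need paths that avoid a forbidden set whose size is not comparable with $n$. They come from the following process.

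Let $Q$ be a set of vertices, let $\cF$ be a family of faces containing every face that meets $Q$, and let $d>0$. Put $O_0=[n]\setminus Q$, and let $\cS_0$ be the set of orderings of faces outside $\cF$. Given $O_j$ and $\cS_j$, let $\cF_j$ be the family of faces that have an ordering outside $\cS_j$, and put
\begin{align*}
O_{j+1}&=O_j\cup\{u:|\Gamma(u)\setminus\cF_j|\ge dn^{k-2}\},\\
\cS_{j+1}&=\cS_j\cup\{\text{states inside $O_j$ with at least $d$ one-vertex extensions ending in $\cS_j$}\}.
\end{align*}
Note that $\cF=\cF_0\supseteq\cF_1\supseteq\cdots$, and that every state in $\cS_j$ lies inside $O_j$. If $d\ge2(j+k)$, then a greedy choice shows that
\begin{equation}\label{eq:descend}
\begin{gathered}
\text{each state in $\cS_j$ has an extension by at most $j$ vertices of $O_j$}\\
\text{that ends outside $\cF$ and avoids any given $d/2$ vertices.}
\end{gathered}
\end{equation}

\begin{lemma}[Escape]\label{lem:escape}
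Let $1/M\ll\kappa\ll1/\ell\ll\vartheta$ and $M\le\phi n$. If $|Q|\le M$, $|\cF|\le Mn^{k-2}$ and $d=\kappa M$, then $|\cF_\ell|\le\vartheta Mn^{k-2}$.
\end{lemma}

\begin{proof}
Suppose not, and put $D=\sqrt\kappa M$. Let each face of $\cF$ of codegree at least $D$ spread one unit of weight evenly over the edges containing it. The total weight is at most $Mn^{k-2}$, and every edge gets at most $k/D$. By Lemmas~\ref{lem:iso} and~\ref{lem:links}(c), for each $j\le\ell$, the edges split by $\cF_j$ have weight at least $\phi\vartheta Mn^{k-2}/2$.

Call an edge \emph{active} at time $j$ if it contains a vertex of $O_{j+1}\setminus O_j$ or a state of $\cS_{j+1}\setminus\cS_j$. Each edge is active at most $k+k!$ times. Fix $j<\ell$ at which the active edges have weight at most $2k!Mn^{k-2}/\ell$.

Let $e$ be an inactive edge split by $\cF_j$. Write $e=S+u$ with $S\notin\cF_j$, so that $S\subseteq O_j$. If $u\notin O_j$, then $u\in Q\setminus O_{j+1}$, and there are at most $|Q|dn^{k-2}$ such edges. Otherwise $e\subseteq O_j$. Choose an ordering of $e$ that starts with a state outside $\cS_j$, and rotate it until it starts with an ordering of $S$. At some step we pass from a state $s\notin\cS_j$ to a state in $\cS_j$. Since $e$ is inactive, $s\notin\cS_{j+1}$. So there are at most $(k-1)!|\cF|d$ edges of this second kind.

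Altogether the split edges have weight at most $2k!(1/\ell+k\sqrt\kappa)Mn^{k-2}$, a contradiction.
\end{proof}

Let $M_0$ be the largest power of two not exceeding $\eta n$, and let $\mu_0=(\eta/2)^3$. Let $\cF(M_0)$ be the family of faces that are not $\mu_0$-central. By \eqref{eq:central}, it has at most $M_0n^{k-2}$ members. Apply Lemma~\ref{lem:escape} repeatedly with $Q=\emptyset$ and $\vartheta=1/2$. This gives families
\[
\cF(M_0)\supseteq\cF(M_0/2)\supseteq\dots\supseteq\cF(M_1),
\]
where $M_1$ is a power of two depending only on $k$ and $\eps$. The \emph{rank} of a face $S$ is the largest $M$ with $S\notin\cF(M)$, or $0$ if there is none. By Lemma~\ref{lem:escape} and \eqref{eq:descend}, there are $\ell_0$ and $\delta_1>0$, depending only on $k$ and $\eps$, such that the following hold for all powers of two $M\in[M_1,M_0]$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{r1} At most $Mn^{k-2}$ faces have rank less than $M$.
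\item\label{r2} If $M<M_0$, then each state of rank $M$ has $\ceil{\delta_1M}$ disjoint extensions, of at most $\ell_0$ vertices each, that end in rank at least $2M$.
\end{enumerate}
Fix a small $\vartheta_0=\vartheta_0(k,\eps)$ whose reciprocal is a power of two.

\begin{lemma}[Exits]\label{lem:exit}
For every power of two $K$ there are $\lambda$ and $\delta>0$ with the following property. Let $t$ be a sufficiently large power of two with $Kt\le M_0$, and let $u$ be a vertex with $\max\{u,C/2\}\ge t/2$. Then, for all but at most $2\eps_1N$ sets $A\in\cU$, each ordering of $A+u$ is a state with $2\delta t$ disjoint extensions, of at most $\lambda$ vertices each, that end in rank at least $Kt$.
\end{lemma}

\begin{proof}
Remove from $\Gamma(u)$ the faces of rank less than $\vartheta_0t$, and let $\cG$ be the $\vartheta_0t$-core of the rest. Then $|\Gamma(u)\setminus\cG|\le2\vartheta_0tn^{k-2}$. By Lemma~\ref{lem:links}(d) with $\tau=t/2$, all but at most $2\eps_1N$ sets $A\in\cU$ lie in a member of $\cG$.

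Start from any ordering of such a face $A+u$. As long as the current end is of the form $A'+u$, append a vertex $y$ with $A'+y\in\cG$. There are at least $\vartheta_0t$ choices each time. After at most $k-1$ steps the end lies in $\cG$. Then apply \ref{r2} at most $\log_2(K/\vartheta_0)$ times. The resulting extension has bounded order and can be chosen to avoid any given $\delta_1\vartheta_0t/2$ vertices. So we can choose the required extensions one after another.
\end{proof}

A \emph{local absorber of height $M$} for a vertex $v\le M$ is a pair of systems $\cP^-,\cP^+$, all of whose ends have rank at least $M$, such that
\[
v\notin V(\cP^-)\qquad\text{and}\qquad V(\cP^+)\cap[M]=\bigl(V(\cP^-)\cap[M]\bigr)+v.
\]
Its \emph{body} is $(V(\cP^-)\cup V(\cP^+))-v$. The two systems may have different ends and may use different vertices above $M$.

\begin{lemma}[Local absorption]\label{lem:local}
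For every power of two $K'$ there are $\lambda'$ and $\delta'>0$ with the following property. Let $t$ be a sufficiently large power of two with $2K't\le M_0$, and let $v\le K't$ satisfy $\max\{v,C/2\}\ge t/2$. Then $v$ has $\delta't$ local absorbers of height $K't$ with disjoint bodies of size at most $\lambda'$.
\end{lemma}

\begin{proof}
Run the process with $Q=[K't]$, where $\cF$ consists of the faces that meet $Q$ or have rank less than $K't$. Apply Lemma~\ref{lem:escape} with $M=2K't$ and $\vartheta=\vartheta_0/(2K')$. Then $|\cF_\ell|\le\vartheta_0tn^{k-2}$ and $d\le\vartheta_0t$. As $|\Gamma(v)|\ge tN/(2k)$, we have $v\in O_{\ell+1}$.

We construct a local absorber for each $u\in O_{j+1}\setminus O_j$ by recursion on $j$. Insert $u$ into a slot in $\Gamma(u)\setminus\cF_j$, and extend both ends by \eqref{eq:descend}. This gives a path $P$ of order at most $2k+2j$ with ends outside $\cF$, all of whose vertices other than $u$ lie in $O_j$. For each $w\in V(P)\cap Q$ other than $u$, recursively choose a local absorber $\cP_w^-,\cP_w^+$ whose body consists of new vertices. Put
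\[
\cP^+=\{P\}\cup\bigcup_w\cP_w^-\qquad\text{and}\qquad\cP^-=\bigcup_w\cP_w^+.
\]
This is a local absorber for $u$.

The whole recursion for $v$ uses a number of vertices bounded in terms of $k$ and $\ell$. Every choice in it can avoid any $d/2$ vertices, by Lemma~\ref{lem:paths}(a) and \eqref{eq:descend}. So the body can be made to avoid any given $d/4$ vertices. Since $d=2\kappa K't$, the lemma follows.
\end{proof}

\subsection{Building the cycle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda_0=4\ell_0+2k+1$ and $\delta_2=\delta_1\eps_1^{\ell_0}/4$. Let $K$ be a power of two that is large in terms of $k$ and $\eps$. Take $\lambda,\delta$ from Lemma~\ref{lem:exit}, with $1/\delta$ a power of two. Take $\lambda',\delta'$ from Lemma~\ref{lem:local} for $K'=K/\delta$, and let $K''>4\lambda_0/\delta'$ be a power of two. Let $\gamma$ be small in terms of all these constants, and choose
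\[
1/C\ll1/t_0\ll\zeta'\ll\zeta\ll\xi\ll\mu\ll\beta\ll\theta\ll\gamma,
\]
with $t_0$ a power of two. Let $T$ be the power of two in $[\beta n,2\beta n)$, and let $T'=\ceil{\sqrt\beta\,n}$. Let $t^*$ be the largest power of two not exceeding $\xi n/\lambda_0$, so that $t_0<t^*<T$ and $\zeta n\le\theta t^*$. For $x\le T'$, put
\[
\tau(x)=\max\{x,t_0\}\qquad\text{and}\qquad t(x)=\min\{2^{\ceil{\log_2\tau(x)}},\,T\}.
\]

\medskip\noindent\emph{Two random sets.}
Independently, put each vertex into $R$ with probability $\gamma$, into $R'$ with probability $\eps_1$, and into neither otherwise. The set $R$ will be the reservoir, and $R'$ will be used to raise the ranks of ends.

We define \emph{sound} faces by downward induction on the rank. Faces of rank $M_0$ are sound. A face of rank $M\in[t_0,M_0)$ is sound if, for each of its orderings, at least $\delta_2M$ of the extensions in \ref{r2} lie in $R'$ and end in a sound face. A face is \emph{$M$-safe} if it is sound and has rank at least $M$.

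For $u\le T'$, call $A\in\cU$ \emph{good for $u$} if $A\cap R=\emptyset$ and each ordering of $A+u$ has $\gamma^\lambda\delta t(u)/4$ disjoint extensions of the following kind: they have at most $\lambda$ vertices, lie in $R\setminus[\delta t(u)]$, and have a $Kt(u)$-safe end. For $x<y$ with $x\le T'$, put
\[
\cA_{xy}=\cA_{yx}=\{A\text{ good for }x:\ A+x+y\in E(G)\},\qquad\rho(x,y)=\rho(y,x)=|\cA_{xy}|/N.
\]

\begin{claim}\label{cl:random}
The sets $R$ and $R'$ can be chosen so that the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{p1} At most $n^{k-2}$ faces of rank at least $t_0$ are not sound.
\item\label{p2} $|R\cap[x]|\le2\gamma x$ for all $x\ge t_0$.
\item\label{p3} Each $v\le KT$ has $\delta't(v)/4$ local absorbers of height $K't(v)$ with sound ends, whose bodies are disjoint, avoid $R$, and have size at most $\lambda'$.
\item\label{p4} Any two disjoint states of rank $M_0$ are joined by $\sqrt\beta\,n$ paths of order $O_{k,\eps}(1)$ with disjoint interiors in $R'$.
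\item\label{p5} For each $u\le T'$, all but at most $3\eps_1N$ sets in $\cU$ are good for $u$.
\item\label{p6} Each $x\le T'$ has a fan $\cI_x$ of width at most $2\tau(x)$ and size at least $(1+\eps/2)\tau(x)N$, all of whose pairs $(A,y)$ satisfy $A\in\cA_{xy}$ and $y\notin R\cup R'$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:random}]
Let $\pi(M)$ be the largest probability that a face of rank at least $M$ is not sound, so $\pi(M_0)=0$. Consider a state of rank $M<M_0$. By Chernoff's inequality, fewer than $2\delta_2M$ of its extensions lie in $R'$ with probability at most $e^{-cM}$, where $c=c(k,\eps)>0$. By Markov's inequality, more than $\delta_2M$ of them have an unsound end with probability $O(\pi(2M))$. Downward induction now gives $\pi(M)\le e^{-cM/2}$ for $M\ge t_0$. By \ref{r1}, the expected number of faces counted in \ref{p1} is at most $\sum_{M\ge t_0}2Me^{-cM/2}n^{k-2}$. So \ref{p1} holds with probability close to $1$. The same is true of \ref{p2} and \ref{p4}, by Chernoff's inequality and Lemma~\ref{lem:connect}.

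Apply the same two inequalities to the absorbers from Lemma~\ref{lem:local}. They show that \ref{p3} fails at $v$ with probability $e^{-\Omega(t(v))}$. Here and below, the implied constants do not depend on $t_0$ or $C$. For each set $A$ provided by Lemma~\ref{lem:exit} with $t=t(u)$, and each ordering of $A+u$, at least $\delta t(u)$ of the extensions avoid $[\delta t(u)]$. So $A$ fails the condition on extensions with probability $e^{-\Omega(t(u))}$. By Markov's inequality, more than $\eps_1N/2$ of these sets fail it with probability $e^{-\Omega(t(u))}$. Under \ref{p2}, at most $4k\gamma N$ sets in $\cU$ meet $R$. This gives \ref{p5} at $u$.

For \ref{p6}, use Lemma~\ref{lem:links}(d) to fix in advance a fan at $x$ with $\ceil{(1+0.9\eps)\tau(x)}$ pairs for each of at least $(1-\eps_1)N$ sets $A$. Each $y$ occurs in at most $N$ pairs. So, with probability $1-e^{-\Omega(\tau(x))}$, at most $4\eps_1\tau(x)N$ pairs have $y\in R\cup R'$. Under \ref{p5}, the condition $A\in\cA_{xy}$ fails for at most $6\eps_1\tau(x)N$ pairs with $y>x$ and at most $3\eps_1xN$ pairs with $y<x$. Deleting all these pairs leaves $\cI_x$.

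Finally, $\sum_{x\le T'}e^{-\Omega(t(x))}$ is small because $t_0$ and $n$ are large.
\end{proof}

Fix such sets. Let $\rho_x(y)=|\{A:(A,y)\in\cI_x\}|/N$, and write $\rho_x(Y)=\sum_{y\in Y}\rho_x(y)$. Then
\[
\rho_x(y)\le\rho(x,y)\le1,\qquad\rho_x(R\cup R')=0,\qquad(1+\eps/2)\tau(x)\le\rho_x([n])\le2\tau(x).
\]
For $t_0\le t\le T$, let $H_t$ be the set of vertices $w$ with $\sum_{x\le Kt}\rho_x(w)>\theta t$. It has at most $2K^2t/\theta$ elements.

\medskip\noindent\emph{The procedure.}
We grow a system $\cP$, initially empty, in stages $t=t_0,2t_0,\dots,T$. After stage $t$, all its ends will be $Kt$-safe. Along the way we choose a set $V^*$, and each vertex of $R\cap[KT]$ is assigned a local absorber, which is later \emph{settled}. A vertex is \emph{used} if it lies in $\cP$ or $V^*$. It is \emph{occupied} if it is used or lies in the body of an assigned, unsettled absorber. It is \emph{free} if it is neither occupied nor in $R$. Stage $t$ has four steps.

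\smallskip\noindent\textbf{Step 1.}
In increasing order, give each $v\in R\cap[KT]$ with $t(v)\le K''t$ an absorber from \ref{p3} whose body is unoccupied, unless $v$ has been given one before. If $t=t^*$, choose $V^*$ by Lemma~\ref{lem:close}, avoiding the occupied vertices. Extend each end of $\cP$ of rank $Kt/2$ by at most $\ell_0$ unoccupied vertices of $R'$, so that it becomes $Kt$-safe.

\smallskip\noindent\textbf{Step 2.}
Split $(t/2,t]$, or $[t_0]$ if $t=t_0$, into at most $200/\eps$ intervals of length at most $\eps t/100$, and treat them in increasing order. Let $I$ denote the set of free vertices in the current interval that are not spoiled, as defined below. While $|I|\ge\theta t$, add to $\cP$ a path of free vertices of one of the following two kinds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A path of order $2k-1$ with $Kt$-safe ends and a vertex of $I$ in the middle. This vertex is a \emph{leader}, and the others are \emph{fillers}.
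\item A \emph{chain} $u_1A_1y_1u_2A_2y_2\dots u_rA_r$ with $r=\ceil{\sqrt t}$. Here $u_j\in I$ is a leader, and $A_j$ is good for $u_j$ and consists of fillers. The vertex $y_j>u_j$ is the \emph{partner} of $u_j$, and we require that
\begin{equation}\label{eq:skip}
\sum\bigl\{\rho(u_j,x):\ x\text{ free},\ u_j<x<y_j,\ x\le Kt\bigr\}\le\theta t.
\end{equation}
\end{enumerate}
All fillers must lie outside $H_t$. When such a path is added, every free $x\le Kt$ is \emph{charged} $\rho_x(w)$ for each new filler $w$, and $\rho(u,x)$ for each new leader $u<x$ whose partner exceeds $x$. A vertex $x$ is \emph{spoiled} once its total charge exceeds $\eps\tau(x)/10$.

\smallskip\noindent\textbf{Step 3.}
For each free $u\le t$, choose a set $A$ of free vertices that is good for $u$, and add $uA$ to $\cP$ as a further chain. If $t=T$, do the same for each free spoiled vertex. Extend both ends of every chain of this stage by at most $\lambda$ unused vertices of $R\setminus[\delta t]$, so that they become $Kt$-safe.

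\smallskip\noindent\textbf{Step 4.}
Settle the absorber of each $v\in R\cap[KT]$ with $\min\{t(v)/\delta,T\}=t$. That is, add its system $\cP^-$ to $\cP$ if $v$ is used, and add $\cP^+$ otherwise. The other vertices of its body become free.

\medskip\noindent\emph{Analysis.}
An absorber settled in stage $t$ has height $K't(v)\ge Kt$. So its ends are $Kt$-safe, and
\begin{equation}\label{eq:release}
\text{every vertex that becomes free in stage $t$ is greater than $Kt$.}
\end{equation}
In particular, no vertex of $[t]$ is free after stage $t$.

Suppose that the procedure has run up to some moment of stage $t$. There have been at most $t$ leaders, so Step~2 has used at most $2kt$ vertices over all stages. Each leader and each filler causes a total charge of at most $\theta t$. Hence at most $40k\theta t/\eps$ vertices $x$ with $\tau(x)\ge t/2$ are spoiled. Counting also the vertices left in each interval, we see that stage $t$ has at most $\sqrt\theta\,t$ chains. Step~1 has used at most $4\ell_0t$ vertices for extensions, since $\cP$ has at most $2t'$ paths in each stage $t'$. By \ref{p2}, the bodies assigned so far have at most $2\gamma\lambda'KK''t$ vertices. Consequently,
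\begin{equation}\label{eq:junk}
\text{the bodies, $V^*$ and Step 3 account for at most $\sqrt\gamma\,t$ vertices,}
\end{equation}
and at most $\lambda_0t$ vertices are occupied.

It follows that Step~1 can be carried out. When $v$ receives its absorber, at most $2\gamma\lambda'Kt(v)$ vertices are occupied if $t=t_0$, and at most $\lambda_0t(v)/K''$ otherwise. Both numbers are less than $\delta't(v)/4$. Also $\lambda_0t^*\le\xi n$, and each end of rank $Kt/2$ has $\delta_2Kt/2>\lambda_0t$ disjoint suitable extensions.

Step~3 can also be carried out. The sets $A$ exist by \ref{p5}. Every end of a chain is an ordering of some $A+u$ with $A$ good for $u$ and $t(u)=t$. The vertices of $R$ settled in earlier stages lie in $[\delta t]$. So at most $4\lambda\sqrt\theta\,t+\theta t<\gamma^\lambda\delta t/4$ vertices of $R\setminus[\delta t]$ are used, and a suitable extension is always available.

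For Step~2, we first show that the degree condition survives.

\begin{claim}\label{cl:degree}
Consider a moment during or after Step~2 of stage $t$, and let $F$ be the set of free vertices. Let $x\le T'$ be free and not spoiled, and suppose that it lies in or above the current interval. Then
\[
\rho_x(F)\ge|F\cap[x]|+\eps\tau(x)/5.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:degree}]
We bound $\rho_x(F^c)$, noting that $t\le2\tau(x)$. The vertices of $R\cup R'$ contribute nothing. Those in \eqref{eq:junk} contribute at most $\sqrt\gamma\,t$. Those used in stages $t'<x/K$ contribute at most $\lambda_0x/K$. The leaders above $x$ lie in the current interval, so they and their partners contribute at most $\eps t/50$.

It remains to consider the fillers, the leaders below $x$ and their partners, from stages $t'\ge x/K$. By \eqref{eq:release}, the vertex $x$ was free throughout these stages. The contribution of each filler was therefore charged to $x$. A leader $u<x$ with a partner $y>x$ contributes
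\[
\rho_x(u)+\rho_x(y)\le\rho(u,x)+1.
\]
Here $\rho(u,x)$ was charged to $x$, and we assign the $1$ to the element $u$ of $F^c\cap[x]$. Every other vertex under consideration lies in $F^c\cap[x]$ and contributes at most $1$.

As $x$ is not spoiled, we obtain $\rho_x(F^c)\le|F^c\cap[x]|+\eps\tau(x)/5$. The claim follows from $\rho_x([n])\ge x+\eps\tau(x)/2$.
\end{proof}

\begin{claim}\label{cl:move}
In Step~2, a path of kind \textup{(i)} or \textup{(ii)} exists whenever $|I|\ge\theta t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:move}]
For $u\in I$, consider the pairs $(A,y)$ such that $y>u$ is free, $A\in\cA_{uy}$, and either $y\le Kt$ or $(A,y)\in\cI_u$. They form a fan of width at most $(K+2)t$. By Claim~\ref{cl:degree}, it has at least $\eps tN/10$ pairs. Keep the $\ceil{\theta tN}$ pairs with the smallest $y$. Then \eqref{eq:skip} holds for $u$ and every $y$ that is kept.

Discard the pairs in which $A$ meets $H_t$ or contains an occupied vertex. Since $t\le2\beta n$ and $\beta\ll\theta$, at least $\theta tN/2$ pairs remain for each $u$, and their vertices are free. Call a remaining pair \emph{crowded} if $y\in H_t$ or $A+y$ is not $Kt$-safe.

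Suppose that some $u$ has $\theta tN/4$ pairs that are not crowded. They give more than $2kn^{k-2}$ faces $A+y$, because $t\ge t_0$. Inserting $u$ into a slot in these faces gives a path of kind (i).

Otherwise, the crowded pairs give at least $\theta^2t^2N/4$ ordered edges $(u,A,y)$, where $A$ is listed in increasing order. By \ref{r1} and \ref{p1}, deleting the first coordinate leaves at most $|H_t|N+k(Kt+1)n^{k-2}$ tuples. Deleting any other coordinate leaves at most $tn^{k-2}$ tuples. As $t\ge t_0$, Lemma~\ref{lem:paths}(b) applies with $d=k\ceil{\sqrt t}$. Removing the last vertex of the resulting path gives a chain.
\end{proof}

\noindent\emph{Completing the cycle.}
After stage $T$, all absorbers are settled and all vertices of $[T]$ are used. The system $\cP$ has at most $2T$ paths, with $KT$-safe ends. For $j=0,1,\dots$, as long as $M=2^jKT<M_0$, extend every end of rank $M$ inside $R'$ to a $2M$-safe one. This is possible because at most $\lambda_0T+4\ell_0(j+1)T<\delta_2M$ vertices are used. Then join all paths into one by \ref{p4}. The resulting path $P$ is a $(\beta,\mu)$-piece.

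Let $W$ be the set of vertices outside $P$ and $V^*$. Then
\[
n-|W|=O_{k,\eps}(T\log(1/\beta))\le\beta^{2/3}n.
\]
We check the remaining hypothesis of Lemma~\ref{lem:space} for $x\in W$. Recall that the vertices of $R'$ used after stage $T$ have $\rho_x$-weight zero.
\begin{itemize}
\item If $x\le KT$, then $x$ was free and not spoiled at the end of stage $T$. So $\cI_x$ is a suitable fan, by Claim~\ref{cl:degree}.
\item If $KT<x\le T'$, then $\rho_x(W)\ge(1+\eps/2)x-\lambda_0T\ge(1+\eps/5)x$. So $\cI_x$ is again suitable.
\item If $x>T'$, then Lemma~\ref{lem:links}(d) with $\tau=T'$ gives a suitable fan, because $n-|W|\le\eps T'/10$.
\end{itemize}
Hence $W$ splits into at most $\zeta'n/2$ pieces. By the choice of $V^*$, these pieces, $P$ and $V^*$ together form the vertex set of a tight cycle, which is Hamiltonian.
\end{proof}

\section{Further discussion}\label{sec:final}

\subsection{Comparison with linear slack}
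The following example has vertex degrees on every scale.

\begin{example}
Take $\eps=1/10$, and let $C'\ge C+k$ be an integer, with $C$ as in Corollary~\ref{cor:posa}. Let the edges be the $k$-sets $e\subseteq[n]$ with $\max e>n-2\min e-C'$.
\end{example}

Here $d(S)\ge\min\{2\min S+C',\,2n/3\}-k$, so Corollary~\ref{cor:posa} applies for large $n$. The minimum codegree is bounded, so no labelling gives slack $\alpha n$. Moreover, every edge through $x$ contains one of the $2x+C'$ largest vertices. Thus each $x=o(n)$ is isolated in almost all induced subgraphs of a given bounded order that contain it, and the sampling hypothesis of \cite{LSM} fails.

\subsection{Failure of the exact conjecture}
We now prove Theorem~\ref{thm:counter}. In our construction, a set $X$ can be covered only by visiting $k-1$ different blocks of a design. Each change of block costs two vertices of a set $Z$ of size $2k-3$. The difficulty is that faces with several vertices in $X$ also need neighbours, and these could offer other ways to cover $X$. We make such faces useless by attaching traps, in which every way out passes through a vertex that the path has already visited.

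Put $\sigma=2k-4$, $t=2k^2$ and $b=t+\sigma+k-2$. Let $X=[t]$, let $Z$ consist of the next $\sigma+1$ vertices, and let $Z'$ consist of the next $10t$ vertices. Call these $s=11t+\sigma+1$ vertices \emph{special}, and let $Y$ be the set of the others.

A Steiner system $S(r,b,v)$ is a family of $b$-subsets of a $v$-set that covers each $r$-subset exactly once. For fixed $r<b$, such systems exist for infinitely many $v$, by Keevash \cite{Keevash}. Fix $b^*\ge3s$ for which an $S(k-2,b,b^*)$ exists. Let $n$ be large and such that $Y$ carries an $S(k-2,b^*,|Y|)$. Call its members \emph{big blocks}. On each big block place an $S(k-2,b,b^*)$, whose members are \emph{small blocks}. All implied constants below depend only on $k$.

\medskip\noindent\emph{Traps.}
Put $D=2b^*$ and $j_0=2D+2k$. Let $d_j=D^{j+1}$ for $0\le j\le j_0$, and let $d_j=d_{j-1}-1$ from then on, until the value $0$ is reached. The \emph{trap} on a $b^*$-set $F$ is the following finite $k$-graph.

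The vertices of $F$ have depth $0$. Each face inside $F$ is a \emph{node} of depth $0$, called a \emph{root}. For each node $P$ of depth $j$, create $d_j$ new vertices $w$ of depth $j+1$, and add the \emph{forward edges} $P+w$. The faces $P+w-v$, where $v$ is any vertex of least depth in $P$, are the \emph{children} of $P$. They are nodes of depth $j+1$. The \emph{branch} of a node is the sequence of new vertices that led to it. For each node $P$ of depth greater than $j_0$, add the \emph{back edges} $P+u$, where $u$ is one of the first $2D$ vertices of its branch.

The new vertices in a node of depth $j$ are the last $\min\{j,k-1\}$ vertices of its branch. Hence the only node in a back edge $P+u$ is $P$. Also, the only nodes in a forward edge $P+w$ are $P$ and children of $P$. Therefore
\begin{equation}\label{eq:trap}
\begin{gathered}
\text{a node other than a root lies only in the edge that created it}\\
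\text{and in its own forward and back edges.}
\end{gathered}
\end{equation}

Every node has codegree at least $D$. Consider the nodes containing a given $(k-2)$-set $A$. If $A\subseteq F$, they are roots and at most $b^*d_0$ nodes of depth $1$. Otherwise let $j\ge1$ be the greatest depth in $A$. Then they are at most two nodes of depth $j$ and at most $2d_j$ nodes of depth $j+1$, and these bounds drop to one and $d_j$ when $j\ge k$. By the choice of the $d_j$ and of the back edges, in all cases
\begin{equation}\label{eq:deep}
\text{each of the deeper nodes containing $A$ has codegree at least $D$ plus their number.}
\end{equation}

\medskip\noindent\emph{Placing the traps.}
Call a face \emph{exceptional} if it has at least two special vertices, unless its special vertices are just one from $Z$ and one from $Z'$. Call it \emph{heavy} if it has at least three special vertices.

\begin{lemma}[Placement]\label{lem:place}
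For each exceptional face $T$, we can choose a big block $F_T\supseteq T\cap Y$ and a copy in $Y$ of the trap on $F_T$, with vertex set $V_T$, so that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No face of $V_T$ other than a root lies in a big block.
\item Each $(k-2)$-set lies in at most one $V_T$.
\item Each $(k-3)$-set lies in at most $\ceil{\sqrt n}$ blocks $F_T$, and in at most one with $T$ heavy.
\item If $k\ge4$, each $(k-4)$-set lies in at most $\ceil{\sqrt n}$ blocks $F_T$ with $T$ heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
A random \emph{candidate} for $T$ consists of a uniformly chosen big block containing $T\cap Y$, a uniformly chosen placement of the new vertices subject to (a), and a uniformly chosen colour from $[\ceil{\sqrt n}]$. An unrestricted placement satisfies (a) with probability $1-O(1/n)$. Candidates for two different faces \emph{conflict} in any of the following cases:
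\begin{itemize}
\item their traps share $k-2$ vertices;
\item their blocks share $k-3$ vertices, and they have the same colour or both faces are heavy;
\item their blocks share $k-4$ vertices, they have the same colour, and both faces are heavy.
\end{itemize}

A big block is eligible for $O(1)$ faces $T$. Each chooses it with probability $O(1/n)$, or $O(1/n^2)$ if $T$ is heavy. So, for $i\le k-2$, the expected number of $T$ for which $F_T$ contains a given $i$-set is $O(n^{k-3-i})$, and the expected number of heavy ones is $O(n^{k-4-i})$. Given $F_T$, any $r$ other vertices all lie in $V_T$ with probability $O(n^{-r})$. It follows that any fixed candidate has $O(n^{-1/2})$ conflicts in expectation.

List the candidates for each $T$, with repetitions, so that all lists have the same length $L$ and represent these distributions. The conflict graph on the entries has maximum degree at most $L/2$. Haxell \cite{Haxell} proved that a graph of maximum degree $\Delta$ whose vertices are split into classes of size at least $2\Delta$ has an independent set meeting every class. Such a set gives the required choice.
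\end{proof}

Put $Q_T=F_T\cup T\cup X$, and call a face \emph{dead} if it lies in some $Q_T$. Every exceptional face is dead.

\begin{example}\label{ex:counter}
Let $G$ contain all $k$-subsets of the sets $Q_T$ and all edges of the traps. In addition, let it contain each of the following $k$-sets that has no dead face:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{e1} $S+v$, where $S$ is a face inside a small block $F$ and $v\in F\cup X\cup Z$;
\item\label{e2} $A+z+z'$, where $A\subseteq Y$, $z\in Z$ and $z'\in Z'$;
\item\label{e3} subsets of $Y\cup Z'$ with at most one vertex in $Z'$ that contain no node and no face of a small block.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $G$ be as in Example~\ref{ex:counter}. By Lemma~\ref{lem:place}(a) and (b), statement \eqref{eq:trap} remains true in $G$.

We first estimate the codegrees. A dead face has codegree at least $b^*-k\ge s+\sigma$. For faces that are not dead we have the following, where $A,B\subseteq Y$, $x\in X$, $z\in Z$ and $z'\in Z'$.
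\begin{itemize}
\item By \ref{e1}, a face $A+x$ has codegree $t+\sigma$, and a face of a small block has codegree $2t+2\sigma$.
\item By \ref{e2}, a face $A+z$ has codegree at least $10t-k^2$. Indeed, a set $Q_T$ meeting both $Z$ and $Z'$ has $T$ heavy. So Lemma~\ref{lem:place}(b) and (c) show that $A+z+z'$ has a dead face for at most $k^2$ vertices $z'$.
\item The faces $A+z'$ and $B+z+z'$ have codegree $n-O(\sqrt n)$, by Lemma~\ref{lem:place}(b)--(d). So do the faces in $Y$ that are neither nodes nor inside a small block.
\end{itemize}
In particular, $d(S)\ge\min S+\sigma$ for every face $S$ with a special vertex. This gives the required bound on $c_i(A)$ whenever $A$ contains a special vertex.

Now let $A\subseteq Y$. It suffices to list some vertices of $L(A)$ so that the $i$th has degree at least $i+\sigma$, while all unlisted vertices have degree $n-O(\sqrt n)$. If $A$ lies in no $F_T$, list $X$, then the other $t+\sigma$ vertices of the small block containing $A$, and then $Z$. If $A\subseteq F_T$, list $Z\setminus T$, then the special vertices of $Q_T$, and then $F_T\setminus A$. In both cases, finish with the remaining vertices that complete $A$ to a node, in order of the depth of that node. Since $D\ge b^*+s+2+\sigma$, the estimates above and \eqref{eq:deep} show that this list works.

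Suppose that $G$ has a Hamiltonian cycle. Call the sets of $k-1$ consecutive vertices on it \emph{windows}. We claim that no window is dead. Consecutive dead windows inside $Y$ lie in the same big block, so not all windows are dead when $n$ is large. Hence, if the claim fails, some dead window $S$ is followed by one that is not dead. Their union is an edge with a dead face that lies in no $Q_T$. So $S$ is a root, and the next window is a child of $S$.

Whenever the cycle has followed a branch from $S$ to a node $P$, both the edge that created $P$ and the back edges of $P$ would repeat a vertex. By \eqref{eq:trap}, the next window is a child of $P$. This is impossible once $d_j=0$, which proves the claim. In particular, the cycle has no edge inside a set $Q_T$.

Deleting $Z$ cuts the cycle into $2k-3$ segments, some of which may be empty. Let $x\in X$. The $k$ edges of the cycle through $x$ are of type \ref{e1}, and consecutive ones share $k-2$ vertices of $Y$. So the $k-1$ vertices on either side of $x$ all lie in one small block $F$. A window inside $F$ can only be continued by a vertex of $F\cup X\cup Z$. Therefore the whole segment containing $x$ lies in $F\cup X$. It starts and finishes with $k-1$ vertices of $F$, and it has at least $k-1$ vertices of $F$ between any two vertices of $X$.

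It follows that the segments belonging to one small block contain at most
\[
\frac b{k-1}-1=\frac{t+2k-5}{k-1}<\frac t{k-2}
\]
vertices of $X$ in total. So the segments meeting $X$ belong to at least $k-1\ge2$ different small blocks. If two such segments are separated by a single $z\in Z$, then the $k$ edges through $z$ are of type \ref{e1}, and the two segments belong to the same block. Thus at least $k-1$ segments meet $X$, and at least $k-1$ segments do not. This is impossible, as there are only $2k-3$ segments.
\end{proof}

\subsection{Constant slack}
Theorems~\ref{thm:main} and~\ref{thm:counter} leave the following corrected form of Zhang's conjecture open.

\begin{problem}
Is there, for each $k\ge3$, an integer $C_k$ such that Chv\'atal's condition with slack $C_k$ forces a tight Hamiltonian cycle?
\end{problem}

By Theorem~\ref{thm:counter}, any such $C_k$ is at least $2k-3$. Our proof needs the term $\eps i$ in Lemma~\ref{lem:links}(a). With constant slack, a large set in a link may have only a bounded number of outside neighbours.

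\end{document}
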